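\documentclass{elsarticle}
\usepackage{amsthm,amsmath,amssymb,amsfonts,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{frontmatter}
\title{Differential polynomial rings over locally nilpotent rings can be primitive: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an algebra with a derivation $D$, generated by $a, D(a), D^2(a),\dots$, and suppose that all products of $N_k$ elements from $a,\dots,D^k(a)$ vanish, where $2\le N_0\le N_1\le\cdots$. If $\sum 1/N_k$ diverges, then $R[X;D]$ is locally nilpotent. If the series converges, we construct such an algebra, over any field, for which $R[X;D]$ is left and right primitive. This gives the optimal form, in terms of nilpotency indices, of the solution of Shestakov's problem by Smoktunowicz and Ziembowski. We also embed every locally nilpotent algebra with a derivation in one whose differential polynomial ring is primitive, and we answer a question of Smoktunowicz on primitive ideals.
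\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $R$ be an associative ring, not necessarily unital, with a derivation $D$. The differential polynomial ring $R[X;D]$ is the set of finite sums $\sum a_iX^i$ with $a_i\in R$, multiplied according to the rule $Xa-aX=D(a)$.

Amitsur \cite{Am} proved that the Jacobson radical of $R[X]$ is $I[X]$ for a nil ideal $I$ of $R$. Ferrero, Kishimoto and Motose \cite{FKM} showed that the Jacobson radical of $R[X;D]$ has the form $I[X;D]$ for an ideal $I$ of $R$. Shestakov asked whether $R[X;D]$ is Jacobson radical whenever $R$ is locally nilpotent, and Smoktunowicz and Ziembowski \cite{SZ} gave a counterexample over every field. Subsequent work found restrictions on such examples. For locally nilpotent $R$, the ring $R[X;D]$ is locally nilpotent if $R$ satisfies a polynomial identity (Bell, Madill and Shinko \cite{BMS}) or is prime radical (Greenfeld, Smoktunowicz and Ziembowski \cite{GSZ}); see also \cite{Gr}. Chebotar \cite{Ch} proved that it can never be mapped onto a ring with a nonzero idempotent.

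There is a natural way to measure local nilpotency in this problem. Throughout, $N=(N_k)_{k\ge0}$ is a sequence of integers with $2\le N_0\le N_1\le\cdots$. We say that $(R,D)$ has \emph{type $N$} if there is a set $F\subseteq R$ such that $R$ is generated by $\bigcup_{i\ge0}D^i(F)$ and, for every $k\geq 0$,
\[
\bigl(F\cup D(F)\cup\dots\cup D^k(F)\bigr)^{N_k}=0.
\]
Such a ring is locally nilpotent. Conversely, a locally nilpotent ring generated by finitely many elements and their derivatives has type $N$ for some $N$. The example in \cite{SZ} has $|F|=1$ and $N_k=2\cdot100^{(k+1)^2}$. This suggests the following quantitative form of Shestakov's question.

\begin{question}\label{q}
For which sequences $N$ is $R[X;D]$ Jacobson radical whenever $(R,D)$ has type $N$? For the other sequences, how far from being radical can it be?
\end{question}

We show in Theorem \ref{main} that the answer to the first part is: exactly when
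\[
\sum_{k\ge0}\frac1{N_k}=\infty .
\]
Moreover, for every other sequence and every field there is an algebra of type $N$, with $|F|=1$, such that $R[X;D]$ is \emph{left and right primitive}. For instance, indices of order $k\log k$ force $R[X;D]$ to be locally nilpotent, whereas indices of order $k\log^2k$ allow it to be primitive. In Theorem \ref{embedding} we deduce that every locally nilpotent algebra with a derivation embeds in one whose differential polynomial ring is primitive and contains any prescribed positively graded algebra.

Semiprimitive examples can already be obtained from \cite{SZ} and \cite{FKM} by factoring out the radical. To our knowledge no primitive example was known, whatever the sequence $N$. Factoring out an arbitrary primitive ideal does not suffice. Smoktunowicz proved that the primitive ideals of $R[X]$ have the form $I[X]$ when $R$ is nil \cite{S05}, and asked whether the analogue holds for $R[X;D]$ \cite[Question 6]{S17}. Theorem \ref{notinduced} shows that it fails even for locally nilpotent $R$.

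Our examples contain a non-nilpotent element $s$ for which the degree of $s^n$ in $X$ is $o(n)$. In Section 2 we show that this property gives a primitive factor ring which is again a differential polynomial ring. The construction is in Section 3. From \cite{SZ} we take the plan of imposing relations on a sequence of scales while keeping a homogeneous element non-nilpotent. In place of the alternating sums used there, we extract coefficients of polynomials in an explicit graded module. Graded modules also serve as witnesses in recent work on K\"othe's conjecture \cite{GKV}. Apart from standard facts, the only result we use without proof is Chebotar's theorem.

\section{On local nilpotency and primitivity of differential polynomial rings}

In this section we prove the easier half of the criterion, and then give a sufficient condition for the existence of a primitive factor ring $(R/I)[X;D]$.

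We write $S=R[X;D]$ and $\widehat S=R^1[X;D]$, where $R^1$ is $R$ with a unity adjoined. For $f\in\widehat S$ we denote by $\deg f$ its degree in $X$, with $\deg0=-\infty$, and by $\lc(f)$ its leading coefficient. We extend $D$ to $\widehat S$ by $D(f)=Xf-fX$, which amounts to applying $D$ to each coefficient. A \emph{$D$-ideal} of $R$ is an ideal stable under $D$. We often use the formula
\begin{equation}\label{leibniz}
X^nr=\sum_{i=0}^n\binom ni D^i(r)X^{n-i}\qquad(r\in R).
\end{equation}
It shows that $S_{<n}:=\sum_{i<n}RX^i$ is equal to $\sum_{i<n}X^iR$.

The first proof counts derivatives in a product, as is done in \cite{BMS,GSZ}.

\begin{proposition}\label{divergent}
If $(R,D)$ has type $N$ and $\sum_k1/N_k=\infty$, then $R[X;D]$ is locally nilpotent.
\end{proposition}

\begin{proof}
For some $d$, a given finite subset of $S$ consists of integer combinations of elements $uX^e$, where $e\le d$ and $u$ is a nonempty product of elements of $F\cup\dots\cup D^d(F)$. By \eqref{leibniz}, a product of $n$ such elements is a combination of terms
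\[
D^{i_1}(a_1)\cdots D^{i_l}(a_l)X^{j},\qquad a_t\in F,\quad l\ge n,\quad i_1+\dots+i_l\le dl+dn\le 2dl .
\]
Choose $h$ with $\sum_{k=0}^h1/N_k\ge2d+1$. In a nonzero term, any $N_k$ consecutive indices $i_t$ include one greater than $k$. Hence
\[
2dl\ge\sum_{k\ge0}\#\{t:i_t>k\}\ge\sum_{k=0}^h\lfloor l/N_k\rfloor\ge(2d+1)l-(h+1).
\]
Thus $l\le h+1$, and all products of $h+2$ elements of the given subset vanish.
\end{proof}

From now on $R$ is an algebra over a field $K$, derivations are $K$-linear and ideals are subspaces. In the definition of type $N$ we then allow $R$ to be generated as an algebra. Proposition \ref{divergent} still applies, since $F$ can be replaced by the set of scalar multiples of its elements.

An element $s$ is \emph{quasi-invertible} if $1-s$ is invertible after a unity is adjoined. In a positively graded algebra a homogeneous quasi-invertible element $s$ is nilpotent, because all its powers occur as homogeneous components of $(1-s)^{-1}$.

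\begin{lemma}\label{twosided}
Let $R$ be locally nilpotent, and suppose that $s\in S$ is not quasi-invertible modulo an ideal $P_0$. Then there is a left and right primitive ideal $P\supseteq P_0$ of $S$ which contains no power of $s$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose an ideal $P\supseteq P_0$ maximal such that $s$ is not quasi-invertible modulo $P$. It contains no power of $s$. By \cite[Theorem 1]{Ch}, $S/P$ has no nonzero idempotents. If $(1+u)(1-s)\equiv1\pmod P$ for some $u\in S$, then $1-(1-s)(1+u)$ is an idempotent of $S/P$, hence zero, contrary to the choice of $P$. Therefore $s\notin P+S(1-s)$.

Let $L\supseteq P+S(1-s)$ be a left ideal maximal such that $s\notin L$. Any larger left ideal contains $s$, so it equals $S$. Thus $S/L$ is a simple module, and $s$ fixes its nonzero element $s+L$. The annihilator of $S/L$ contains $P$, and $s$ is not quasi-invertible modulo this annihilator. So the annihilator is $P$. The argument on the right is symmetric.
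\end{proof}

We call $s\in S$ \emph{slow} if for every $\varepsilon>0$ we have $\deg(s^n)\le\varepsilon n$ for all large $n$. The next proof uses the substitution $X\mapsto X+\lambda$, a device which also appears in \cite{GSZ,S17}.

\begin{lemma}\label{reduction}
Let $R$ be locally nilpotent, let $s\in S$ be slow, and let $H\subseteq S$ be an ideal of $\widehat S$. Fix $n\ge0$, and let $J$ be the set of coefficients of $X^n$ in the elements of $H$ of degree at most $n$. Then $J$ is a $D$-ideal. If $J[X;D]$ contains a power of $s$, then so does $(H\cap R)[X;D]$.
\end{lemma}

\begin{proof}
The first assertion follows by considering $rh$, $hr$ and $D(h)$ for $h\in H$ and $r\in R$. If $n=0$ then $J=H\cap R$, so let $n\ge1$, and suppose that $s^m\in J[X;D]$.

We first show that $H$ contains a power of $s$. By definition $JX^n\subseteq H+S_{<n}$. With the convention $J^0=R$, this gives
\[
J^eX^j\subseteq H+\sum_{i<j}J^{e-1}X^i\qquad(e\ge1,\ j\ge n).
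\]
By induction on $e$, we have $J^eX^j\subseteq H+S_{<n}$ whenever $j<n+e$. Since $s$ is slow, there is $e\ge1$ such that $t=s^{me}$ has degree at most $e$. The coefficients of $t$ lie in $J^e$. So there is an $n\times n$ matrix $C=(c_{li})$ over $R$ with
\[
tX^i\equiv\sum_{l=0}^{n-1}X^lc_{li}\pmod H\qquad(0\le i<n).
\]
Then $t^kX^i\equiv\sum_lX^l(C^k)_{li}$ for all $k\geq1$. The matrix $C$ is nilpotent because $R$ is locally nilpotent. Taking $i=0$, we get $t^k\in H$ for large $k$.

Now let $\lambda$ be a central indeterminate with $D(\lambda)=0$. The map $f(X)\mapsto f(X+\lambda)$ is a homomorphism $S\to R[\lambda][X;D]$ which preserves the degree in $X$. The preceding paragraph therefore applies to the locally nilpotent algebra $R[\lambda]$, the ideals $H[\lambda]$ and $J[\lambda]$, and the element $s(X+\lambda)$. Hence some power $\sum_{i=0}^qg_iX^i$ of $s$ satisfies
\[
\sum_{i=0}^qg_i(X+\lambda)^i\in H[\lambda].
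\]
The coefficient of $\lambda^q$ shows that $g_q\in H$. Subtracting $g_q(X+\lambda)^q$ and repeating, we find that every $g_i$ lies in $H$.
\end{proof}

Suppose that $R=\bigoplus_{n\ge1}R(n)$ is graded and $D(R(n))\subseteq R(n)$ for all $n$. Then $S$ and $\widehat S$ are graded, with $S(n)=\sum_iR(n)X^i$ and $\widehat S(0)=K[X]$. To distinguish this grading from the degree in $X$, we say that elements of $S(n)$ have \emph{length} $n$.

\begin{proposition}\label{primitive}
Let $R$ be locally nilpotent and graded as above. Suppose that $S$ contains a homogeneous slow element $s$ which is not nilpotent. Then $(R/I)[X;D]$ is left and right primitive for some $D$-ideal $I$.
\end{proposition}

\begin{proof}
By Zorn's lemma there is a graded $D$-ideal $I_0$ maximal such that $I_0[X;D]$ contains no power of $s$. The hypotheses pass to $R/I_0$, so we may assume that $I_0=0$. Then $J[X;D]$ contains a power of $s$ for every nonzero graded $D$-ideal $J$. This has two consequences.
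\begin{enumerate}[(a)]
\item The product of two nonzero graded $D$-ideals is nonzero.
\item If $H\subseteq S$ is a nonzero graded ideal of $\widehat S$, then $(H\cap R)[X;D]$ contains a power of $s$. In particular, $H\cap R\ne0$.
\end{enumerate}
For (b), apply Lemma \ref{reduction} with $n$ equal to the degree of a nonzero element of $H$; the ideal $J$ defined there is nonzero and graded.

Since $s$ is not quasi-invertible, Lemma \ref{twosided} gives a left and right primitive ideal $P$ of $S$ containing no power of $s$. As $P$ is prime and $S(\widehat SP\widehat S)S\subseteq P$, it is an ideal of $\widehat S$. Hence $P\cap R$ is a $D$-ideal and $Q=(P\cap R)[X;D]\subseteq P$. It remains to prove that $P=Q$, and we may assume that $P\neq0$.

Define the \emph{width} of a nonzero element of $S$ as the difference between the greatest and least lengths of its nonzero homogeneous components. Let $q$ be the least width of a nonzero element of $P$. By (b), $q\ge1$. Let $H(n)$ consist of those $h\in S(n)$ for which $P$ contains an element
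\[
\varphi(h)=h+\varphi_1(h)+\dots+\varphi_q(h),\qquad\varphi_i(h)\in S(n+i).
\]
By the minimality of $q$, this element is determined by $h$. It follows that $H=\bigoplus_nH(n)$ is a nonzero graded ideal of $\widehat S$, and that each $\varphi_i$ extends to an $\widehat S$-bimodule homomorphism $H\to S$. Put $J=H\cap R$.

We claim that $\varphi_i(J)\subseteq R$. Otherwise there is a homogeneous $b\in J$ such that $\varphi_i(b)$ has degree $m\ge1$. Let $c=\lc(\varphi_i(b))$. By (b), applied to $\varphi_i(H)$, there is a homogeneous $h\in H$ with $0\ne\varphi_i(h)\in R$. For all $j\ge0$ and $r\in R$,
\[
D^j(\varphi_i(b))\,r\,h=\varphi_i\bigl(D^j(b)\,r\,h\bigr)=D^j(b)\,r\,\varphi_i(h)\in R.
\]
Comparing coefficients of $X^{m+\deg h}$ gives $D^j(c)\,r\,\lc(h)=0$. Let $J'$ be the $D$-ideal generated by $c$. By (a), $J'R$ is a nonzero graded $D$-ideal. Its right annihilator in $R$ is also a graded $D$-ideal, and it contains $\lc(h)\neq0$. This contradicts (a), and the claim follows. Thus $\varphi(b)\in P\cap R$ for every homogeneous $b\in J$.

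Let $0\ne g\in P$, and let $g_0$ be its nonzero component of least length. For homogeneous $b\in J$, the element $gb-g_0\varphi(b)$ lies in $P$ and is congruent to $gb$ modulo $Q$. Since the width of $g$ is at least $q$, this element is zero or has smaller width than $g$. By induction, $gJ^k\subseteq Q$ whenever $k$ exceeds the width of $g$. Comparing coefficients of $X^{\deg g}$, we get $\lc(g)J^k\subseteq P$, and hence $\lc(g)\cdot J^k[X;D]\subseteq P$.

By (b), the ideal $J^k[X;D]$ contains a power of $s$, so it is not contained in $P$. Since $P$ is prime, $\lc(g)\in P$. Subtracting the leading term of $g$ and using induction on the degree, we obtain $g\in Q$.
\end{proof}

\section{The sharp form of Shestakov's question}

In this section we answer Question \ref{q}. We begin with the notation for the construction.

Let $K$ be any field. Fix non-negative integers $m_0,m_1,\dots$, infinitely many of them nonzero, such that
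\begin{equation}\label{conditions}
m_0+1\ne0\ \text{ in }K,\qquad\sum_{j\ge1}\frac{m_j}{2^j}\le1.
\end{equation}
A \emph{$j$-block} is an interval $\{i2^j+1,\dots,(i+1)2^j\}$ with $i\ge0$. We define a family of intervals of positive integers, called \emph{windows}. Each window $w$ has a \emph{level} $j$, and we put $m(w)=m_j$. Windows of different levels are regarded as distinct even if they coincide as sets.

The windows of level $0$ are the one-element sets. At stage $j=1,2,\dots$ we choose in each $j$-block the $m_j$ smallest integers not chosen at stages $1,\dots,j-1$. This is possible because the number of integers available in the block is
\[
2^j\Bigl(1-\sum_{1\le i<j}m_i2^{-i}\Bigr)\ge m_j .
\]
If $m_j>0$, the smallest interval containing these $m_j$ integers is a window of level $j$, and we say that these integers are \emph{assigned} to it. Note that every member of a window of level $j\geq1$ is chosen at a stage not later than $j$.

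Every positive integer $n$ is eventually chosen. Indeed, once $1,\dots,n-1$ have been chosen, $n$ is chosen at the latest at the next stage $j$ with $2^j\ge n$ and $m_j>0$. All windows constructed after $1,\dots,n$ have been chosen begin beyond $n$. Thus $n$ lies in only finitely many windows.

Take commuting indeterminates $z_w$, one for each window. For $n\ge1$ put
\[
V_n=K[z_w:n\in w],\qquad y_n=\sum_{w\ni n}z_w .
\]
Given a polynomial $f$ in the $z_w$, regard it as a polynomial in those $z_w$ with $\max w=n$, and let $E_n(f)$ be its coefficient at $\prod_{\max w=n}z_w^{m(w)}$. The linear maps $E_n$ commute with one another, $E_n(V_n)\subseteq V_{n+1}$, and $E_n$ commutes with multiplication by $y_i$ for $i>n$.

On the external direct sum $V=\bigoplus_{n\ge1}V_n$ define linear operators $a$ and $x$ by
\[
af=E_n(f)\in V_{n+1},\qquad xf=y_nf\in V_n\qquad(f\in V_n).
\]
Put $D(r)=xr-rx$ for $r\in\End_K(V)$, and let $R$ be the non-unital algebra generated by $a,D(a),D^2(a),\dots$. Let $R(n)$ be the span of the products of $n$ generators. Since $R(n)V_p\subseteq V_{p+n}$, we have a grading $R=\bigoplus_{n\ge1}R(n)$, and $D$ preserves it. Finally, put
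\[
s=aX^{m_0+1}\in R[X;D].
\]

By induction on $k$ we have $D^k(a)f=E_n\bigl((y_{n+1}-y_n)^kf\bigr)$ for $f\in V_n$. Therefore, if $f\in V_p$ and $b_i=D^{k_i}(a)x^{e_i}$ for $p\le i<q$, then
\begin{equation}\label{product}
b_{q-1}\cdots b_pf=E_p\cdots E_{q-1}\Bigl(f\prod_{i=p}^{q-1}(y_{i+1}-y_i)^{k_i}\,y_i^{e_i}\Bigr).
\end{equation}

\begin{lemma}\label{vanishing}
In \eqref{product}, suppose that $k_i\le k$ for all $i$, and that some window $w\subseteq\{p+1,\dots,q-1\}$ satisfies
\[
m(w)>2k+\sum_{i\in w}e_i .
\]
Then $b_{q-1}\cdots b_pV_p=0$. In particular, if $m_j>2k$, then every product of $2^{j+1}$ elements from $a,\dots,D^k(a)$ is zero.
\end{lemma}

\begin{proof}
The variable $z_w$ does not occur in $f\in V_p$. It occurs in $y_i$ only for $i\in w$, and in $y_{i+1}-y_i$ only for $i=\min w-1$ and $i=\max w$. So the polynomial in parentheses in \eqref{product} has degree less than $m(w)$ in $z_w$, and $E_{\max w}$ annihilates it.

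For the last assertion take all $e_i=0$. Any $2^{j+1}-1$ consecutive positive integers contain a $j$-block, and hence a window of level $j$.
\end{proof}

\begin{lemma}\label{nonnilpotent}
The operator $ax^{m_0+1}$ is not nilpotent. Hence $s$ is not nilpotent.
\end{lemma}

\begin{proof}
By \eqref{product}, the $n$-th power of this operator sends $1\in V_1$ to
\[
E_1\cdots E_n\bigl((y_1\cdots y_n)^{m_0+1}\bigr).
\]
Let $y_i'$ be $y_i$ with its variable of level $0$ removed. Extracting the coefficients for the windows of level $0$ leaves $(m_0+1)^ny_1'\cdots y_n'$, and the scalar is nonzero by \eqref{conditions}.

Order the monomials in the remaining variables lexicographically, with variables of lower level being greater. If $i$ is chosen at stage $j$, then no window of level $1,\dots,j-1$ contains $i$. So the greatest variable in $y_i'$ belongs to the window to which $i$ is assigned. Consequently the leading monomial of $y_1'\cdots y_n'$ has coefficient $1$, and contains $z_w$ with exponent exactly $m(w)$ for every window $w$ of positive level with $\max w\le n$. The remaining coefficient extractions therefore give a nonzero polynomial.

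The second assertion follows by applying the homomorphism $R[X;D]\to\End_K(V)$ given by $rX^i\mapsto rx^i$.
\end{proof}

\begin{lemma}\label{slow}
If $\sum_{j\ge1}m_j2^{-j}=1$, then $s$ is slow.
\end{lemma}

\begin{proof}
The homomorphism $R[X;D]\to\End_K(V)[\lambda]$ given by $rX^i\mapsto r(x+\lambda)^i$ sends an element of degree $d$ in $X$ to an element of degree $d$ in $\lambda$. As in \eqref{product}, the image of $s^n$ sends $f\in V_p$ to
\[
E_p\cdots E_{p+n-1}\Bigl(f\prod_{i=p}^{p+n-1}(y_i+\lambda)^{m_0+1}\Bigr).
\]
The product over $i$ is homogeneous of total degree $(m_0+1)n$. A monomial of this product can contribute only if it contains $z_w^{m(w)}$ for every window $w\subseteq\{p+1,\dots,p+n-1\}$, since these variables do not occur in $f$. This interval contains at least $n2^{-j}-2$ of the $j$-blocks. Hence, for every $h$,
\[
\deg(s^n)\le(m_0+1)n-\sum_{j=0}^hm_j\bigl(n2^{-j}-2\bigr)
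=n\sum_{j>h}m_j2^{-j}+2\sum_{j=0}^hm_j .
\]
The coefficient of $n$ tends to zero as $h\to\infty$, so $s$ is slow.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $K$ be a field and let $2\le N_0\le N_1\le\cdots$ be integers. The following conditions are equivalent.
\begin{enumerate}[(1)]
\item $\sum_{k\ge0}1/N_k<\infty$.
\item There is a $K$-algebra $R$ with a derivation $D$, generated by $a,D(a),\dots$ for a single element $a$, such that
\[
\{a,D(a),\dots,D^k(a)\}^{N_k}=0\quad\text{for every }k\ge0,
\]
and $R[X;D]$ is left and right primitive.
\item There is a $K$-algebra with a derivation, $(R,D)$, of type $N$ such that $R[X;D]$ is not Jacobson radical.
\item There is a ring with a derivation, $(R,D)$, of type $N$ such that $R[X;D]$ is not locally nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear, and (4)$\Rightarrow$(1) is Proposition \ref{divergent}.

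Assume (1). For $j\ge0$ let $\kappa_j$ be the number of $k\ge0$ with $N_k<2^{j+2}$. These numbers are finite, non-decreasing and eventually positive, and
\[
\sum_{j\ge0}\frac{\kappa_j}{2^j}=\sum_{k\ge0}\ \sum_{j\geq0:\ 2^{j+2}>N_k}2^{-j}\le\sum_{k\ge0}\frac8{N_k}<\infty .
\]
Choose $h\ge1$ with $\sum_{j\ge h}2\kappa_j2^{-j}\le1$, and take a binary expansion
\[
1-\sum_{j\ge h}2\kappa_j2^{-j}=\sum_{j\ge1}\varepsilon_j2^{-j},\qquad\varepsilon_j\in\{0,1\}.
\]
Put $m_j=\varepsilon_j$ for $1\le j<h$ and $m_j=2\kappa_j+\varepsilon_j$ for $j\ge h$. Choose $m_0\ge2\kappa_h$ with $m_0+1\ne0$ in $K$. Then \eqref{conditions} holds, with $\sum_{j\geq1}m_j2^{-j}=1$, and infinitely many $m_j$ are nonzero. Let $R$, $D$, $a$ and $s$ be constructed from this sequence.

Given $k$, let $j\ge0$ satisfy $2^{j+1}\le N_k<2^{j+2}$. Since $N$ is non-decreasing, $\kappa_j\ge k+1$. If $j\ge h$, then $m_j>2k$. If $j<h$, then $m_0\ge2\kappa_j>2k$. Lemma \ref{vanishing}, applied at level $j$ or at level $0$ respectively, shows that all products of $N_k$ elements from $a,\dots,D^k(a)$ vanish. In particular, $R$ is locally nilpotent.

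The homogeneous element $s$ is not nilpotent by Lemma \ref{nonnilpotent}, and it is slow by Lemma \ref{slow}. By Proposition \ref{primitive}, $(R/I)[X;D]$ is left and right primitive for some $D$-ideal $I$. The algebra $R/I$ and the image of $a$ satisfy (2).
\end{proof}

\begin{remark}
If $\sum_k1/N_k\le1/16$, we can take $h=1$ and $m_0=0$ in this proof. The non-nilpotent element is then $aX$, as in \cite{SZ}. In particular, the algebra constructed in \cite{SZ} has a factor algebra by a $D$-ideal whose differential polynomial ring is primitive.
\end{remark}

\begin{theorem}\label{embedding}
Let $R_0$ be a locally nilpotent $K$-algebra with a derivation $D_0$, and let $G=\bigoplus_{n\ge1}G(n)$ be a graded $K$-algebra, for example a free algebra without unity. There is a locally nilpotent $K$-algebra $R\supseteq R_0$ with a derivation $D$ extending $D_0$ such that $R[X;D]$ is left and right primitive and contains a copy of $G$.
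\end{theorem}

\begin{proof}
By Theorem \ref{main} there is a left and right primitive algebra $S_1=R_1[X_1;D_1]$ with $R_1$ locally nilpotent. Put $\widehat S_1=R_1^1[X_1;D_1]$. Embed the algebra $\Omega=R_0^1[Y;D_0]\times G^1$ in $T=\End_K(\Omega)$ by left multiplication. We regard $R_0$, $G$ and $Y$ as lying in $T$, and set
\[
R=R_1\otimes T+1\otimes R_0\subseteq R_1^1\otimes T,\qquad D=D_1\otimes1+1\otimes\ad Y .
\]
Then $R$ is a $D$-stable subalgebra and $D$ extends $D_0$. The ideal $R_1\otimes T$ and the corresponding factor algebra $R_0$ are locally nilpotent, so $R$ is locally nilpotent.

The change of variable $X\mapsto X_1\otimes1+1\otimes Y$ identifies $(R_1^1\otimes T)[X;D]$ with $\widehat S_1\otimes T$, and gives
\[
S_1\otimes T\subseteq R[X;D]\subseteq\widehat S_1\otimes T .
\]
If $u\in S_1$ is not nilpotent, the linear map which sends $g\in G(n)$ to $u^n\otimes g$ embeds the algebra $G$ in $S_1\otimes T$.

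Let $M$ be a faithful simple left $S_1$-module. As $S_1$ is an ideal of $\widehat S_1$, the action extends to $\widehat S_1$. The extended action is faithful. Indeed, if $g\ne0$ annihilates $M$, then $gS_1=0$, so $\lc(g)R_1=0$ and $\lc(g)S_1=0$. But $\lc(g)$ is either invertible in $R_1^1$ or a nonzero element of the prime ring $S_1$, a contradiction.

Thus $M\otimes\Omega$ is faithful over $\widehat S_1\otimes T$. It is simple over $S_1\otimes T$, because $T$ can send any finite linearly independent family in $\Omega$ to any prescribed family. Hence it is a faithful simple $R[X;D]$-module. The right action of $T$ on the dual space $\Omega^*$ is faithful and has the same transitivity property. So the symmetric argument, with a faithful simple right $S_1$-module and $\Omega^*$, proves right primitivity.
\end{proof}

\section{Smoktunowicz's question}

In this section we use the same construction, with short windows, to answer \cite[Question 6]{S17} in the negative.

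\begin{theorem}\label{notinduced}
Over every field there is a locally nilpotent algebra $R'$ with a derivation $D$ such that $R'[X;D]$ has a left and right primitive ideal which is not of the form $I[X;D]$ for any ideal $I$ of $R'$.
\end{theorem}

\begin{proof}
Carry out the construction of Section 3 with $m_{2i}=2^i$ for $i\ge2$ and all other $m_j$ equal to zero. Then $m_0=0$ and $\sum_{j\geq1}m_j2^{-j}=1/2$. For $i\ge2$, consider the first $4\cdot2^i$ integers of a $2i$-block. The number of them chosen before stage $2i$ is at most
\[
\sum_{2\le l<i}2^l\Bigl(\frac{4\cdot2^i}{4^l}+1\Bigr)\le3\cdot2^i .
\]
So at least $2^i$ of them remain, and $|w|\le4m(w)$ for every window $w$ of positive level.

Define
\[
R'=\sum_{n\ge1}\ \sum_{0\le e\le n/5}R(n)x^e\subseteq\End_K(V).
\]
By \eqref{leibniz} this is a subalgebra, and it is stable under $D$. We show that it is locally nilpotent. For some $k$, a given finite subset of $R'$ lies in the span of operators $ux^e$, where $u$ is a product of $n$ elements from $a,\dots,D^k(a)$, with $1\le n\le k$ and $5e\le n$. Choose $j$ with $m_j>15k$.

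Consider a product of $2^{j+1}$ such operators acting on $V_p$. It has the form \eqref{product} with $q-p\ge2^{j+1}$, so $\{p+1,\dots,q-1\}$ contains a window $w$ of level $j$. Each factor $ux^e$ occupies $n$ consecutive indices $i$, with $e_i=e\le n/5$ at the least of them and $e_i=0$ at the others. The factors whose least index lies in $w$ occupy at most $|w|+k$ indices altogether. Therefore
\[
2k+\sum_{i\in w}e_i\le2k+\frac{|w|+k}5\le3k+\frac45m(w)<m(w).
\]
By Lemma \ref{vanishing} the product vanishes on every $V_p$. Thus $R'$ is locally nilpotent.

Let $\pi:R'[X;D]\to\End_K(V)$ be the homomorphism $rX^i\mapsto rx^i$. Its image is positively graded, with components $\sum_eR(n)x^e$. By Lemma \ref{nonnilpotent} the homogeneous element $\pi(aX)=ax$ is not nilpotent, so it is not quasi-invertible in this image. Lemma \ref{twosided} gives a left and right primitive ideal $P\supseteq\ker\pi$ containing no power of $aX$.

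For $b\in R(5)$, both $b$ and $c=bx$ belong to $R'$, and $bX-c\in\ker\pi\subseteq P$. If $P=I[X;D]$, it follows that $R(5)\subseteq I$. All coefficients of $(aX)^5$ lie in $R(5)$, so $(aX)^5\in P$, a contradiction.
\end{proof}

\end{document}
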